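\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\hat}{\widehat}

\title{Entangled Mean Estimation via a Single Weighted Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ independent Gaussian points in $\R^D$ with a common mean $\mu$ and unknown covariances, an $\alpha$-fraction of which are bounded by the identity. Diakonikolas, Kane, Liu and Pittas proved that $\mu$ can be estimated in polynomial time with error $\sqrt{D/(\alpha N)}+f(\alpha,N)$, up to polylogarithmic factors, where $f$ is the one-dimensional rate. Their algorithm repeatedly improves an estimate by rejection sampling and a recursion over subspaces.

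We give a short, self-contained proof of this theorem. Our estimator is one weighted average of the samples. The ideal weights depend on $\mu$ only through its projections on the lines joining pairs of samples, and each such projection is a one-dimensional problem. We also give a half-page proof of the one-dimensional rate. The argument removes the logarithmic factors from the term $\sqrt{D/(\alpha N)}$, and it requires only $\alpha N\gg\log N$ in place of $\alpha N\ge D\operatorname{polylog}(D/\alpha)$.
\end{abstract}

\section{Introduction}

Measurements of a single quantity often differ in quality, and the quality of each one may be unknown. \emph{Entangled}, or \emph{heteroskedastic}, mean estimation models this situation by giving every sample its own distribution and requiring only that the means agree. An estimator then has to benefit from the accurate samples without being told which they are.

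\smallskip
\noindent\textbf{Prior Work}
The Gaussian version of the problem was studied by Chierichetti, Dasgupta, Kumar and Lattanzi~\cite{CDKL14}, and more general symmetric distributions were treated in \cite{PJL22,DLLZ23}. Liang and Yuan~\cite{LY20} proposed the subset-of-signals model, in which an $\alpha$-fraction of the variances are at most one, and proved lower bounds for it. Compton and Valiant~\cite{CV24} matched these bounds on the real line, up to logarithmic factors.

\smallskip
\noindent\textbf{The High-Dimensional Problem}
Diakonikolas, Kane, Liu and Pittas~\cite{DKLP25} solved the following multivariate version, which they attribute to Jerry Li.

\begin{definition}[Subset-of-Signals Model]\label{def:model}
Fix $\mu\in\R^D$ and $\alpha\in(0,1)$. The data are independent points $x_i\sim\cN(\mu,\mathbf\Sigma_i)$, $i=1,\dots,N$. The positive semidefinite matrices $\mathbf\Sigma_i$ are unknown and arbitrary, except that at least $\alpha N$ of them satisfy $\mathbf\Sigma_i\preceq\mathbf I$. Samples with $\mathbf\Sigma_i\preceq\mathbf I$ are called \emph{good}.
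\end{definition}

Their algorithm starts from a rough estimate of $\mu$ and randomly rejects samples that lie far from it. This biases the surviving samples. The algorithm therefore finds a subspace of half the dimension on which the bias is small, recurses on its complement, and repeats the whole recursion logarithmically many times. The analysis uses exact formulas for conditioned Gaussians, a truncated matrix Bernstein argument, and the theorem of \cite{CV24}. We know of no other proof of their result (see \cite{CS26} for a recent account of the area). This suggests the following question:
\begin{center}
\emph{Can the high-dimensional problem be reduced to the one-dimensional problem in a single step?}
\end{center}
We show that it can.

\subsection{Main Result}

We write the one-dimensional rate as
\begin{equation}\label{eq:f}
f(\alpha,N)=\max\left\{\frac1{\alpha^{2}}\Big(\frac{\log N}{N}\Big)^{3/2},\ \frac1{\alpha^{2/3}}\Big(\frac{\log N}{N}\Big)^{1/2}\right\}.
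\end{equation}
Up to logarithmic factors, this is $\alpha^{-2}N^{-3/2}$ for $\alpha\le N^{-3/4}$ and $\alpha^{-2/3}N^{-1/2}$ for larger $\alpha$. It is the function $f$ of \cite{DKLP25}, in the range where theirs is finite, with the logarithms made explicit.

\begin{theorem}[Entangled Mean Estimation by Weighted Averaging]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Given $N\ge2$ samples from the model of Definition~\ref{def:model} with $\alpha N\ge C_0\log N$, Algorithm~\ref{alg:main} runs in time $\operatorname{poly}(D,N)$ and returns $\hat\mu$ such that, with probability at least $0.99$,
\[
\|\hat\mu-\mu\|\lesssim\sqrt{\frac{D}{\alpha N}}+\log(2/\alpha)\,f(\alpha,N).
\]
\end{theorem}

This contains the main theorem of \cite{DKLP25}.

\begin{corollary}[{\cite[Theorem 1.2]{DKLP25}}]\label{cor:dklp}
Let $N\ge\frac D\alpha\log^C(\frac D\alpha)$ for a large enough absolute constant $C$.\footnote{As in the proof in \cite{DKLP25}, $N$ is understood to exceed an absolute constant. This is automatic when $D/\alpha\ge3$. Some such convention is needed otherwise, since the hypothesis can then allow $N=1$.} Then a $\operatorname{poly}(D,N)$-time algorithm achieves
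$\|\hat\mu-\mu\|\le\log^{O(1)}(N)\big(\sqrt{D/(\alpha N)}+f(\alpha,N)\big)$ with probability at least $0.99$.
\end{corollary}

Smaller sample sizes were left open in \cite{DKLP25}. Theorem~\ref{thm:main} covers them in every dimension, down to the threshold $\alpha N\gg\log N$ that already appears in the one-dimensional theorem of \cite{CV24}. The algorithm is deterministic and does not need to know $\alpha$.

\subsection{Brief Overview of Techniques}

Let $r_i=\|x_i-\mu\|$. If these distances were known, we could average the samples with weights proportional to $e^{-r_i^2/D}$. Each $x_i-\mu$ is symmetric given its length, so this average is unbiased. The good samples supply total weight $\Omega(\alpha N)$, and a second-moment calculation gives error $O(\sqrt{D/(\alpha N)})$.

Computing the weights seems to require an estimate of $\mu$, which leads to an iteration. However, the \emph{normalized} weights depend only on the differences
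\begin{equation}\label{eq:identity}
r_i^2-r_j^2=\|x_i\|^2-\|x_j\|^2-2\langle x_i-x_j,\mu\rangle ,
\end{equation}
and each difference involves a single projection of $\mu$. A one-dimensional estimator, run on the other $N-2$ samples, recovers this difference with error about $f\cdot\|x_i-x_j\|$, where $f=f(\alpha,N)$.

This accuracy is enough. In the main case $f\lesssim\sqrt D$, the samples that carry the weight lie within about $\sqrt D$ of $\mu$. Their weights are therefore found with relative error about $f\sqrt D/D=f/\sqrt D$. These errors multiply vectors of length about $\sqrt D$, so they move the average by about $f$, whatever the dimension.

\subsection{Related Work}

\paragraph{Sources of the Reduction}
The closest work is \cite{DKLP25}, and we take two ingredients from it. One is the Gaussian weight of width $\sqrt D$, which is their acceptance probability. The other is the use of a one-dimensional estimator along the line joining two samples. They use it in a tournament, inspired by \cite{DKK20}, that selects a rough center. What is new here is that the numerical margins in this tournament already determine the final weights. Scoring a candidate by its worst margin is familiar from median-of-means tournaments and min-max estimators \cite{LM19,LL20}. The ideal average above is one mean-shift step \cite{FH75} started at $\mu$.

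\paragraph{Sources of the One-Dimensional Estimator}
The rate in Lemma~\ref{lem:onedim} is due to \cite{CV24}. So is the idea of comparing counts to the left and right of a candidate at widths $1$ and $\infty$, which their overview carries out when all noisy samples have the same variance. Square roots of interval counts are used in \cite{CV25}, combinations of the median with a modal estimator in \cite{CDKL14,PJL22,DLLZ23}, and our objective is a variant of local halfspace depth \cite{AR11}. Han, Shetty and Shkrob~\cite{HSS26} obtain the same rate by maximum likelihood, up to logarithms that also involve the range of the variances. Their bound on the Hellinger modulus of continuity is a counterpart of our calculation. We prove Lemma~\ref{lem:onedim} so that the paper depends only on textbook scalar inequalities. A reader who accepts \cite[Theorem 1]{CV24}, as \cite{DKLP25} does, can skip its proof and the appendix.

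\section{The Weighted Averaging Algorithm and Proof Roadmap}

The estimator is Algorithm~\ref{alg:main}. Its subroutine \textsc{OneDim} is defined in Section~\ref{sec:onedim}.

\begin{algorithm}[H]
\caption{Entangled Mean Estimation by Weighted Averaging}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input}: Samples $x_1,\dots,x_N\in\R^D$.
\State \textbf{Output}: An estimate $\hat\mu\in\R^D$.
\State $\Delta_{ij}\gets0$ for all $i,j\in[N]$
\For{all $i,j\in[N]$ with $x_i\ne x_j$}
  \State $u_{ij}\gets(x_i-x_j)/\|x_i-x_j\|$
  \State $t_{ij}\gets\textsc{OneDim}\big(\langle u_{ij},x_k\rangle: k\notin\{i,j\}\big)$ \Comment{Estimates $\langle u_{ij},\mu\rangle$}
  \State $\Delta_{ij}\gets\|x_i\|^2-\|x_j\|^2-2\|x_i-x_j\|\,t_{ij}$ \Comment{Estimates $r_i^2-r_j^2$}
\EndFor
\State $s_i\gets\max_j\Delta_{ij}$ for all $i\in[N]$ \Comment{Estimates $r_i^2-\min_j r_j^2$}
\State \textbf{return} $\hat\mu=\sum_i e^{-s_i/D}x_i\big/\sum_i e^{-s_i/D}$
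\end{algorithmic}
\end{algorithm}

\paragraph{Organization}
The analysis consists of three lemmas. Section~\ref{sec:prelim} shows that \textsc{OneDim} has error $O(f)$. Section~\ref{sec:dist} shows that, up to a common additive constant, $s_i$ is then the square of a number within $O(f)$ of $r_i$. Section~\ref{sec:avg} shows that such approximate distances give an accurate average. Section~\ref{sec:proof} combines the three.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and a Useful Fact}

Norms are Euclidean, logarithms are natural, and $[N]=\{1,\dots,N\}$. The symbols $\lesssim$ and $\gtrsim$ hide positive absolute constants. For real random variables $y_1,\dots,y_n$ and an interval $I$, put
\[
Q(I)=\#\{k:y_k\in I\},\qquad P(I)=\E[Q(I)].
\]
We abbreviate $Q([a,b])$ to $Q[a,b]$, and similarly for $P$ and for other intervals. The following standard fact is proved in Appendix~\ref{app}.

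\begin{fact}[Interval Counts]\label{fact:counts}
If $y_1,\dots,y_n$ are independent and $n\ge2$, then with probability at least $1-n^{-3}$ every interval $I$, bounded or not, satisfies $|\sqrt{Q(I)}-\sqrt{P(I)}|\le\lambda$, where $\lambda=7\sqrt{\log n}$.
\end{fact}

\subsection{One-Dimensional Mean Estimation}\label{sec:onedim}

$\textsc{OneDim}(y_1,\dots,y_n)$ returns any $\theta\in\R$ that maximizes
\[
H(\theta)=\min\Big\{\sqrt{Q[\theta-1,\theta]}+\sqrt{Q(-\infty,\theta]},\ \ \sqrt{Q[\theta,\theta+1]}+\sqrt{Q[\theta,\infty)}\Big\}.
\]
Moving $\theta$ to a nearest one of the $3n$ points $y_k,\,y_k\pm1$ removes no sample from any of these four closed intervals. It therefore suffices to try those points, which takes time $O(n\log n)$.

\begin{lemma}[One-Dimensional Rate]\label{lem:onedim}
Let $n\ge2$ and let $y_k\sim\cN(\nu,\sigma_k^2)$, $k\in[n]$, be independent, with $\sigma_k\le1$ for at least $\alpha n$ indices. Suppose $\alpha n\ge C_1\log n$ for a large enough absolute constant $C_1$. Then with probability at least $1-n^{-3}$, every maximizer $t$ of $H$ satisfies $|t-\nu|\lesssim f(\alpha,n)$.
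\end{lemma}

\begin{proof}
Work on the event of Fact~\ref{fact:counts}. By translation and reflection we may assume $\nu=0$ and $t>0$. The measure $P$ is then symmetric and has a nonincreasing density on $(0,\infty)$. Put $b=P[t,t+1]$. By symmetry and the maximality of $t$,
\[
\sqrt{P[0,1]}+\sqrt{P[0,\infty)}-2\lambda\ \le\ H(0)\ \le\ H(t)\ \le\ \sqrt b+\sqrt{P[t,\infty)}+2\lambda .
\]
The differences $\sqrt{P[0,1]}-\sqrt b$ and $\sqrt{P[0,\infty)}-\sqrt{P[t,\infty)}$ are both nonnegative, so each is at most $4\lambda$. Since the density is nonincreasing and $P(\R)=n$, this gives
\begin{equation}\label{eq:two}
P[0,1]-b\le8\lambda\sqrt b+16\lambda^2
\qquad\text{and}\qquad
tb\le P[0,t)\le8\lambda\sqrt n .
\end{equation}

Every sample contributes a nonnegative amount to $P[0,1]-b$. A sample with $\sigma_k=0$ contributes $1$. If $0<\sigma_k\le1$, its density $\phi$ satisfies $\phi(z+1)\le e^{-1/2}\phi(z)$ for $z\ge0$, so it contributes
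\[
\int_0^t\big(\phi(z)-\phi(z+1)\big)\,dz\ \ge\ (1-e^{-1/2})\int_0^t\phi(z)\,dz\ \gtrsim\ \min(t,1).
\]
The first bound in \eqref{eq:two} therefore yields $\alpha n\min(t,1)\lesssim\lambda\sqrt b+\lambda^2$.

If $b\le\lambda^2$, then $\min(t,1)\lesssim\frac{\log n}{\alpha n}\le\frac1{C_1}$. For large $C_1$ this forces $t<1$, and so $t\lesssim\sqrt{\frac{\log n}{\alpha n}}\le f(\alpha,n)$.

If $b>\lambda^2$, the second bound in \eqref{eq:two} gives $(\alpha n)^2\min(t,1)^2\lesssim\lambda^2b\lesssim\lambda^3\sqrt n/t$. That is, $\min(t^3,t)\lesssim\alpha^{-2}(\frac{\log n}{n})^{3/2}$, and again $t\lesssim f(\alpha,n)$.
\end{proof}

\section{Distances from Pairwise Comparisons}\label{sec:dist}

The next lemma is deterministic.

\begin{lemma}[Recovering Distances]\label{lem:dist}
Let $r_1,\dots,r_N,\eta\ge0$. Suppose that $\Delta_{ii}=0$ and
\begin{equation}\label{eq:pairs}
|\Delta_{ij}-(r_i^2-r_j^2)|\le\eta\,(r_i+r_j)\qquad\text{for all }i,j\in[N].
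\end{equation}
Put $s_i=\max_j\Delta_{ij}\ge0$, $r_*=\min_jr_j$ and $\rho_i=\sqrt{s_i+r_*^2}$. Then $|\rho_i-r_i|\le\eta$ for every $i$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:pairs} to an index $j$ with $r_j=r_*$. Since $r_*\le\rho_i$, we get
\[
r_i^2-\rho_i^2\le\eta(r_i+r_*)\le\eta(r_i+\rho_i),
\]
so $r_i-\rho_i\le\eta$. Now take $j$ with $\Delta_{ij}=s_i$. Then $0\le s_i\le(r_i+r_j)(r_i-r_j+\eta)$, which forces $r_j\le r_i+\eta$. Hence
\[
\rho_i^2\le r_*^2+r_i^2-r_j^2+\eta(r_i+r_j)\le r_i^2+\eta(2r_i+\eta)=(r_i+\eta)^2. \qedhere
\]
\end{proof}

\section{Averaging with Approximate Distances}\label{sec:avg}

The numbers $\rho_i$ will depend on the whole dataset, so we prove a bound that holds for all of their possible values at once.

\begin{lemma}[Stability of the Weighted Average]\label{lem:avg}
Let $x_1,\dots,x_N$ follow Definition~\ref{def:model}, let $r_i=\|x_i-\mu\|$, and fix $\eta\ge0$. With probability at least $0.995-e^{-\alpha N/8}$, all $\rho_1,\dots,\rho_N\ge0$ with $\max_i|\rho_i-r_i|\le\eta$ satisfy
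\[
\left\|\frac{\sum_ie^{-\rho_i^2/D}x_i}{\sum_ie^{-\rho_i^2/D}}-\mu\right\|\lesssim\sqrt{\frac D{\alpha N}}+\eta\log(2/\alpha).
\]
\end{lemma}

\begin{proof}
Let $z_i=x_i-\mu$ and $L=\log(2/\alpha)\ge\log2$. We compare the actual weights with smaller ones that depend only on the true distances:
\[
w_i=e^{-\rho_i^2/D},\qquad v_i=e^{-(r_i+\eta)^2/D}\le w_i,\qquad W=\sum_iw_i,\qquad V=\sum_iv_i .
\]
With $p_i=w_i/W$, the quantity to be bounded is $\|\sum_ip_iz_i\|$.

\smallskip
\noindent\emph{Two events that do not involve the $\rho_i$.}
A good sample has $\E[r_i^2]\le D$, so by Markov's inequality it has $r_i\le2\sqrt D$ with probability at least $3/4$. By Hoeffding's inequality, at least half of the good samples do so, except with probability $e^{-\alpha N/8}$. In that case
\begin{equation}\label{eq:mass}
V\ge\tfrac12\alpha N\,e^{-(2\sqrt D+\eta)^2/D}.
\end{equation}
Changing the sign of one $z_i$ preserves the joint law of the data and all the distances. Cross terms therefore vanish given the distances, and
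\[
\E\Big[\big\|\textstyle\sum_iv_iz_i\big\|^2\ \Big|\ r_1,\dots,r_N\Big]=\sum_iv_i^2r_i^2\le DV,
\]
because $v_ir_i^2\le r_i^2e^{-r_i^2/D}\le D$. By Markov's inequality, with probability at least $0.995$,
\begin{equation}\label{eq:noise}
\big\|\textstyle\sum_iv_iz_i\big\|^2\le200\,DV .
\end{equation}
The rest of the proof is deterministic given \eqref{eq:mass} and \eqref{eq:noise}.

\smallskip
\noindent\emph{The weight lies near $\mu$.}
By concavity of the logarithm, $W\ge V$ and \eqref{eq:mass},
\[
\sum_ip_i\rho_i^2=D\sum_ip_i\log\frac1{w_i}\le D\log\frac NW\le DL+(2\sqrt D+\eta)^2 .
\]
Hence $M:=\sum_ip_i(\rho_i+\eta)^2\lesssim DL+\eta^2$. If $\eta>\sqrt D$, we are done, since
$\|\sum_ip_iz_i\|\le\sum_ip_i(\rho_i+\eta)\le\sqrt M\lesssim\eta L$.

\smallskip
\noindent\emph{Comparing the weights.}
Now let $\eta\le\sqrt D$, so that $V\gtrsim\alpha N$ and $M\lesssim DL$. From $1-e^{-a}\le a$ and $r_i\le\rho_i+\eta$ we get
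\[
0\le w_i-v_i\le w_i\,\frac{(r_i+\eta)^2-\rho_i^2}{D}\le w_i\,\frac{4\eta(\rho_i+\eta)}D .
\]
Together with \eqref{eq:noise}, this gives
\[
\Big\|\sum_ip_iz_i\Big\|
\le\frac{\|\sum_iv_iz_i\|}{V}+\frac{\sum_i(w_i-v_i)r_i}{W}
\le\sqrt{\frac{200D}{V}}+\frac{4\eta M}{D}
\lesssim\sqrt{\frac D{\alpha N}}+\eta L . \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $N\ge\alpha N\ge C_0\log2$, both $N$ and $\alpha N$ are large when $C_0$ is. Fix $i\ne j$ and condition on $x_i$ and $x_j$, with $x_i\ne x_j$. The $N-2$ inputs to \textsc{OneDim} are then independent Gaussians with mean $\langle u_{ij},\mu\rangle$. At least $\alpha N-2\ge\frac\alpha2(N-2)\ge C_1\log N$ of them have variance at most one. Apply Lemma~\ref{lem:onedim} and take a union bound over the pairs. With probability at least $1-N^2/(N-2)^3$, every computed $t_{ij}$ satisfies
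\[
|t_{ij}-\langle u_{ij},\mu\rangle|\le\eta/2,
\]
where $\eta\lesssim f(\alpha/2,N-2)\lesssim f(\alpha,N)$ is a number that depends only on $\alpha$ and $N$.

On this event, \eqref{eq:identity} shows that for all $i,j$, including those with $x_i=x_j$,
\[
|\Delta_{ij}-(r_i^2-r_j^2)|\le\eta\,\|x_i-x_j\|\le\eta\,(r_i+r_j).
\]
By Lemma~\ref{lem:dist}, $s_i=\rho_i^2-r_*^2$ with $\rho_i\ge0$ and $|\rho_i-r_i|\le\eta$. The common factor $e^{r_*^2/D}$ cancels in the last line of Algorithm~\ref{alg:main}, so $\hat\mu$ is exactly the average in Lemma~\ref{lem:avg}. That lemma gives the claimed error. The total failure probability is at most $N^2/(N-2)^3+0.005+e^{-\alpha N/8}$, which is below $0.01$ for large $C_0$.

Each pair takes $O(ND+N\log N)$ operations on real numbers, counting square roots and exponentials as single operations. The running time is thus $O(N^3(D+\log N))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dklp}]
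If $\alpha\ge N^{-1/2}$, then $\alpha N\ge\sqrt N$. Otherwise the hypothesis gives $\alpha N\ge\log^C(1/\alpha)\ge(\frac12\log N)^C$. In both cases $\alpha N\ge C_0\log N$ once $C\ge2$ and $N$ is large. So Theorem~\ref{thm:main} applies, and $\log(2/\alpha)\le\log N$.
\end{proof}

\appendix
\section{Additional Preliminaries}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:counts}]
Let $\ell=7\log n$. For a fixed interval, $Q$ is a sum of independent indicators with mean $P$. Bernstein's inequality \cite[Section 2.8]{BLM13} states that $|Q-P|\le\sqrt{2P\ell}+\ell$ with probability at least $1-2e^{-\ell}$. This implies that $d=|\sqrt Q-\sqrt P|$ is at most $2\sqrt\ell$. Indeed, otherwise
\[
|Q-P|\ge\max\{d\sqrt P,\,d^2\}\ge\tfrac34d\sqrt P+\tfrac14d^2>\sqrt{2P\ell}+\ell .
\]

For $j\in[n-1]$, let $q_j=\min\{t:P(-\infty,t]\ge j\}$. These points and the open gaps they leave partition $\R$ into at most $2n-1$ cells, and every gap has $P$-mass at most one. There are at most $2n^2$ unions of consecutive cells. With probability at least $1-4n^2e^{-\ell}\ge1-n^{-3}$, all of them satisfy $d\le2\sqrt\ell$. Any interval $I$ satisfies $I^-\subseteq I\subseteq I^+$ for two such unions that differ by at most two gaps, where $I^-$ may be empty. Hence $|\sqrt{Q(I)}-\sqrt{P(I)}|\le2\sqrt\ell+\sqrt2\le7\sqrt{\log n}$.
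\end{proof}

\end{document}
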